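\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sa}{\mathbb{S}}
\newcommand{\w}{\omega}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pathological sets without a well-ordering of the reals]{Pathological sets without a well-ordering of the reals: a short proof}
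\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendle, Castiblanco, Schindler, Wu and Yu found a model of $\ZF+\DC$ which has a Luzin set, a Sierpi\'nski set and a Burstin basis, although its reals cannot be well-ordered. We give a short proof of their theorem, for the same model. One application of the Sacks property replaces their use of the Groszek--Slaman theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the classical pathological sets of reals and the amount of choice which their existence implies. The sets of Hamel and Vitali (1905) and of Bernstein (1908) can be built along any well-ordering of $\RR$. So can the set of Burstin (1916), a Hamel basis which meets every perfect set. The constructions of Luzin (1914) and Sierpi\'nski (1924) use a well-ordering of type $\w_1$.

A well-ordering cannot be recovered from these sets. Pincus and Prikry \cite{PP} found a Luzin set in the Cohen--Halpern--L\'evy model, and Beriashvili, Schindler, Wu and Yu \cite{BSWY} found a Hamel basis and a Bernstein set there. That model has no Sierpi\'nski set, and dependent choice ($\DC$) fails in it. Brendle, Castiblanco, Schindler, Wu and Yu \cite[Theorem 5.4]{BCSWY} then obtained all the sets named above in a single model $W$ of $\ZF+\DC$ with no well-ordering of $\RR$. They add $\w_1$ Sacks reals side by side to $L$, force a Burstin basis $b$, and take $W=L(\RR,b)$.

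Later, Kanovei and Schindler \cite{KS} obtained projective Luzin, Sierpi\'nski and Bernstein sets and a projective Hamel basis in a model where countable choice fails. Schilhan \cite{Sch2} obtained maximal independent sets for all projective hypergraphs, together with Luzin, Sierpi\'nski and Bernstein sets, without a well-ordering of $\RR$. His proof rests on his analysis of hypergraphs under iterated Sacks forcing \cite{Sch1}. The main theorems of \cite{KS} and \cite{Sch2} concern other models, and they provide the Hamel basis and the Bernstein set as separate objects. Fatalini \cite{Fat} turned the method of \cite{BCSWY} into a general framework based on extendability and amalgamation.

The longest part of the proof in \cite{BCSWY} shows that a basis for the reals of an inner model extends to a Burstin basis of a larger model. It starts from the theorem of Groszek and Slaman \cite{GS} on new elements of perfect sets (see also \cite{VW}). This is strengthened, by a construction of two interlocking perfect trees, to the statement that the old reals lie in the Marczewski ideal. A further fusion then deals with countably many translates of the old reals.

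The present paper replaces all three steps by Lemma \ref{coding}, which uses only the Sacks property, a tool needed for the Sierpi\'nski set in any case. We parametrize a perfect set, enclose in a slalom the finite instructions for reading each digit of the parameter, and take the point whose digits say where those instructions lie in the slalom. The idea of a code in which each step reveals how to read the next comes from \cite{GS}. We know of no earlier implementation of it by a slalom.

The rest of the proof also becomes shorter. We exclude a well-ordering by Cohen's permutation argument, carried out inside the Sacks extension. This needs no additional generic extension and no computation of the complexity of the forcing. We verify $\DC$ directly, and we treat category in the same fusion which gives the Sacks property. The model, the argument for null sets, the closure argument and the amalgamation of bases are taken from \cite{BCSWY}. All of these arguments are given in full, and only textbook facts are quoted.

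\section{Definitions and basic facts}

\subsection{Sets of reals and inner models}

Reals are Dedekind cuts, and ${}^\w2$ is identified with the Cantor set. Perfect sets are nonempty. Spans and linear independence are over $\QQ$. A \emph{rational interval} is a nonempty open interval with rational endpoints, and we identify it with the pair of its endpoints. Fix an enumeration $\langle I_k:k<\w\rangle\in L$ of the rational intervals.

\begin{definition}
A set $X\subseteq\RR$ is called
\begin{enumerate}
\item[(i)] a \emph{Vitali set} if it has exactly one point in each coset of $\QQ$;
\item[(ii)] a \emph{Luzin set} if it is uncountable and its meager subsets are countable;
\item[(iii)] a \emph{Sierpi\'nski set} if it is uncountable and its null subsets are countable;
\item[(iv)] a \emph{Hamel basis} if it is linearly independent and spans $\RR$;
\item[(v)] a \emph{Burstin basis} if it is a Hamel basis and meets every perfect set.
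\end{enumerate}
\end{definition}

A Burstin basis cannot contain a perfect set $P$, since it would then miss $2P$. It is therefore also a Bernstein set.

We use two textbook facts on relative constructibility (see \cite{Jech} for background). First, $L[x]\models\ZFC+\CH$ for every real $x$. Second, for $b\subseteq\RR$ the class $L(\RR,b)$ is an inner model of $\ZF$, and there is a surjection
\[
\Phi_b\colon\OR\times\RR\to L(\RR,b)
\]
which is defined in $L(\RR,b)$ from the parameter $b$ by one fixed formula.

\subsection{Side-by-side Sacks forcing}

\begin{definition}
In $L$, let $\sa_{\w_1}$ consist of the functions $u$ on $\w_1$ whose values are perfect subtrees of ${}^{<\w}2$ and whose support $\{\alpha:u(\alpha)\neq{}^{<\w}2\}$ is countable. The order is coordinatewise inclusion. For $A\subseteq\w_1$, let $\sa_A$ consist of the conditions with support contained in $A$.
\end{definition}

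These posets and $\w_1$ are always computed in $L$, and index sets $A$ always belong to $L$. Fix a filter $g$ which is $\sa_{\w_1}$-generic over $L$. Let $s_\alpha\in{}^\w2$ be the union of the stems of the trees $u(\alpha)$, $u\in g$, and put
\[
g\res A=g\cap\sa_A,\qquad M_A=L[g\res A].
\]

\begin{lemma}[Folklore]\label{product}
\leavevmode
\begin{enumerate}
\item $\RR\cap M_A\cap M_B=\RR\cap M_{A\cap B}$, and $s_\alpha\notin M_A$ for $\alpha\notin A$.
\item For each $\xi<\w_1$ there is a real $x$ with $M_\xi=L[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the product theorem, $g\res(A\setminus B)$ and $g\res(B\setminus A)$ are mutually generic over $M_{A\cap B}$. A real which lies in two mutually generic extensions lies in the ground model: if $(u,v)$ forces a left name and a right name to denote the same cut, then $u$ decides which rationals belong to it. For the second assertion take $B=\{\alpha\}$, and note that $s_\alpha\notin L$ by genericity.

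(2) If $v\not\leq u$, then some extension of $v$ has, at some coordinate $\alpha$, a stem outside $u(\alpha)$. By density, $g\res\xi$ is therefore the set of $u\in\sa_\xi$ such that $s_\alpha$ is a branch of $u(\alpha)$ for all $\alpha<\xi$. Let $x$ code $\langle s_\alpha:\alpha<\xi\rangle$ by means of an enumeration of $\xi$ in $L$.
\end{proof}

The next lemma is the usual fusion argument for products of Sacks forcing (cf.\ \cite{Bau}). Item (2) is the \emph{Sacks property}, and $F$ is called a \emph{slalom}. From now on let $w(k)=2^{k^2}$.

\begin{lemma}\label{fusion}
In $L[g]$, let $f\colon\w\to L$, and let $\langle O_k:k<\w\rangle$ be a sequence of dense open subsets of $\RR$. Then:
\begin{enumerate}
\item $f\in M_\xi$ for some $\xi<\w_1$;
\item there is a function $F\in L$ such that $f(k)\in\{F(k,i):i<w(k)\}$ for all $k$;
\item there is a sequence $\langle J_k:k<\w\rangle\in L$ of rational intervals with $J_k\subseteq I_k\cap O_k$ for all $k$.
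\end{enumerate}
\end{lemma}

\begin{proof}
Work in $L$. Let $u_0$ force the hypotheses about names $\dot f$ and $\dot O_k$. It suffices to find $u\leq u_0$ which forces the conclusions.

A perfect tree $T$ has $2^k$ nodes in its $k$-th splitting level. For $t<2^k$, let $T*t$ consist of the nodes of $T$ comparable with the $t$-th of these from the left. If $E\subseteq\w_1$ has size $k$ and $\sigma\colon E\to2^k$, let $v*\sigma$ result from the condition $v$ by replacing $v(\alpha)$ with $v(\alpha)*\sigma(\alpha)$ for $\alpha\in E$. These $w(k)$ conditions form a maximal antichain below $v$. Write $v'\leq_Ev$ if $v'*\sigma\leq v*\sigma$ for all such $\sigma$. Given $\bar v\leq v*\sigma$, we obtain $v'\leq_Ev$ with $v'*\sigma=\bar v$ by setting
\[
v'(\alpha)=\bar v(\alpha)\cup\bigcup_{t\neq\sigma(\alpha)}v(\alpha)*t\quad(\alpha\in E),
\qquad v'(\alpha)=\bar v(\alpha)\quad(\alpha\notin E).
\]

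We construct conditions $u_k$ and increasing sets $E_k$ of size $k$, arranging by bookkeeping that $\bigcup_kE_k$ contains the support of every $u_k$. At stage $k$, start with $(v,J)=(u_k,I_k)$ and treat the maps $\sigma\colon E_k\to2^k$ in turn. For each one, choose $\bar v\leq v*\sigma$ and a rational interval $J'\subseteq J$ such that $\bar v$ decides $\dot f(k)$ and forces $J'\subseteq\dot O_k$. Then replace $(v,J)$ by $(v',J')$, with $v'$ as above. Let $(u_{k+1},J_k)$ be the final pair.

Put $u(\alpha)=\bigcap_ku_k(\alpha)$. If $\alpha\in E_k$, the trees $u_j(\alpha)$, $j\geq k$, have the same splitting levels $0,\dots,k-1$. Hence $u$ is a condition, and $u\leq_{E_k}u_{k+1}$ for all $k$. So each of the $w(k)$ conditions $u*\sigma$, $\sigma\colon E_k\to2^k$, decides $\dot f(k)$ and forces $J_k\subseteq\dot O_k$. Thus $u$ forces (2) and (3). The reals $s_\alpha$, $\alpha\in E_k$, determine which $u*\sigma$ lies in the generic filter, so $u$ forces (1) for any $\xi\supseteq\bigcup_kE_k$.
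\end{proof}

By (2), $\w_1$ is not collapsed in $L[g]$. By (1), every real of $L[g]$ lies in some $M_\xi$ with $\xi<\w_1$.

\section{Luzin and Sierpi\'nski sets in the Sacks extension}

\begin{lemma}\label{cover}
In $L[g]$, every null set is contained in a null $G_\delta$ set coded in $L$, and every meager set is contained in a meager $F_\sigma$ set coded in $L$.
\end{lemma}

\begin{proof}
Let $X$ be null. Take a sequence of rational intervals of total length at most $1$ which covers each point of $X$ infinitely often. Cut it into consecutive finite blocks $f(0),f(1),\dots$ so that $f(k)$ has total length at most $2^{-k}/w(k)$. Let $F$ be as in Lemma \ref{fusion}(2). We may assume that each $F(k,i)$ is a finite sequence of rational intervals obeying the same bound. The union $U_k$ of all intervals occurring in $F(k,i)$, $i<w(k)$, has measure at most $2^{-k}$. So $\bigcap_m\bigcup_{k\geq m}U_k$ is null, is coded in $L$, and contains $X$.

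Let $X$ be meager. Take dense open sets $O_0\supseteq O_1\supseteq\cdots$ whose intersection misses $X$, and let the $J_k$ be as in Lemma \ref{fusion}(3). Each rational interval contains $I_k$ for infinitely many $k$, so $\bigcap_m\bigcup_{k\geq m}J_k$ is a dense $G_\delta$ set coded in $L$. It is contained in every $O_m$, so its complement contains $X$.
\end{proof}

\begin{corollary}\label{luzin}
Every transitive model $W\supseteq L$ of $\ZF+\DC$ with the same reals as $L[g]$ has a Luzin set and a Sierpi\'nski set.
\end{corollary}

\begin{proof}
In $L$, list the null $G_\delta$ sets as $\langle X_i:i<\w_1\rangle$ and pick distinct reals $x_i\notin\bigcup_{j\leq i}X_j$. The set $S=\{x_i:i<\w_1\}$ has countable intersection with each $X_j$. It is uncountable in $W$, since no real of $L[g]$ collapses $\w_1$. A null set of $W$ is contained in a null $G_\delta$ set coded by a real, and hence, by Lemma \ref{cover}, in one coded in $L$. So $S$ is a Sierpi\'nski set in $W$. The same argument with meager $F_\sigma$ sets gives a Luzin set.
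\end{proof}

\section{Forcing a Burstin basis}

\begin{definition}[{\cite[Definition 4.1]{BCSWY}}]
In $L[g]$, let $\PP_B$ be the set of all $p$ such that, for some real $x$, $p$ belongs to $L[x]$ and is a Burstin basis there. The order is reverse inclusion.
\end{definition}

Conditions will be extended by means of the following lemma.

\begin{lemma}\label{coding}
The following holds in $M_\zeta$ for every $\zeta<\w_1$. Given a perfect set $P\subseteq\RR$, a sequence $\langle z_n:n<\w\rangle$ of reals and $r\in{}^\w2$, there is $y\in P$ such that $r\in L[y-z_n]$ for all $n$.
\end{lemma}

\begin{proof}
Work in $M_\zeta$. The space $K=\{c\in{}^\w\w:\forall k\ c(k)<w(k)\}$ is homeomorphic to ${}^\w2$, so there is a continuous injection $e\colon K\to P$. For fixed $k$ and $n$, the finitely many sets
\[
\{e(c)-z_n:c\in K,\ c(k+1)=i\},\qquad i<w(k+1),
\]
are compact and pairwise disjoint, and so lie at positive distance from one another. Hence there is a step function $\rho_{k,n}\colon\RR\to\w$ with finitely many jumps, all at rational points, such that
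\[
\rho_{k,n}(e(c)-z_n)=c(k+1)\qquad\text{for \emph{all} }c\in K.
\]
We identify such a function with its finite description, which is an element of $L$. Put
\[
f(k)=\langle r(k),\rho_{k,0},\dots,\rho_{k,k}\rangle,
\]
and let $F\in L$ be given for $f$ by Lemma \ref{fusion}(2). Let $c(k)$ be the least $i<w(k)$ with $f(k)=F(k,i)$. This defines a point $c\in K$ in $M_\zeta$. Let $y=e(c)$.

Fix $n$. For every $k\geq n$, the function $\rho_{k,n}$ can be read off from $f(k)$, and
\[
f(k+1)=F\bigl(k+1,\rho_{k,n}(y-z_n)\bigr).
\]
Since $F$ and $f\res(n+1)$ belong to $L$, this recursion defines $f$ in $L[y-z_n]$. Therefore $r\in L[y-z_n]$.
\end{proof}

\begin{lemma}\label{extend}
Let $\xi<\w_1$, and let $a\in M_\xi$ be a linearly independent set of reals. Then $a$ is contained in a Burstin basis $p$ of $M_{\xi+1}$, and $p\in\PP_B$.
\end{lemma}

\begin{proof}
Work in $M_{\xi+1}$. By $\CH$, list the perfect sets as $\langle P_i:i<\w_1\rangle$. We recursively choose
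\[
y_i\in P_i\setminus\Span\bigl(a\cup\{y_j:j<i\}\bigr).
\]
To do so, enumerate the countable set $\Span\{y_j:j<i\}$ as $\{z_n:n<\w\}$ and apply Lemma \ref{coding} with $r=s_\xi$. As $s_\xi\notin M_\xi$, we get $y_i\in P_i$ such that no $y_i-z_n$ lies in $M_\xi$. Since $\Span(a)\subseteq M_\xi$, this $y_i$ is as required.

The set $a\cup\{y_i:i<\w_1\}$ is linearly independent and meets every perfect set. Extend it to a Hamel basis $p$. By Lemma \ref{product}(2), $p\in\PP_B$.
\end{proof}

\begin{lemma}\label{closed}
$\PP_B$ is $\w$-closed in $L[g]$, and so adds no reals.
\end{lemma}

\begin{proof}
Let $p_0\subseteq p_1\subseteq\cdots$ be conditions, with $p_n\in L[x_n]$, and let the real $x$ code $\langle x_n:n<\w\rangle$. Let $f(n)$ be the position of $p_n$ in the canonical well-ordering of $L[x]$. By Lemma \ref{fusion}(1), some $M_\xi$ with $\xi<\w_1$ contains $x$ and $f$. It then contains the linearly independent set $\bigcup_np_n$, and Lemma \ref{extend} gives a lower bound.
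\end{proof}

Fix a filter $h$ which is $\PP_B$-generic over $L[g]$, and put
\[
b=\bigcup h,\qquad W=L(\RR,b)^{L[g][h]}.
\]
By Lemma \ref{closed}, $W$ and $L[g]$ have the same reals.

\begin{corollary}\label{burstin}
For unboundedly many $\xi<\w_1$, some $p\in h$ is a Burstin basis of $M_\xi$. The set $b$ is a Burstin basis in $W$.
\end{corollary}

\begin{proof}
Each condition belongs to $M_\xi$ for all large $\xi<\w_1$, so the first assertion follows from Lemma \ref{extend} by density. Hence $b$ spans $\RR$. It is linearly independent because $h$ is a filter. Given a perfect set $P\in W$, choose $\xi$ and $p$ as in the first assertion so that $P$ is coded in $M_\xi$. By absoluteness $P\cap M_\xi$ is a perfect set of $M_\xi$, so it meets $p\subseteq b$.
\end{proof}

\begin{remark}\label{same}
If a condition $q$ is contained in $b$, choose $p\in h$ with $q\subseteq\Span(p)$. The independence of $b$ gives $q\subseteq p$, so $q\in h$. Thus $h=\{q\in\PP_B:q\subseteq b\}$ and $L[g][h]=L[g,b]$, and we may call $b$ itself generic.
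\end{remark}

\section{The main theorem}

The next proof combines Cohen's permutation argument with the amalgamation in \cite[Lemma 5.1]{BCSWY}, which appears here as Claim \ref{amalgam}. The condition $p$ plays the role of a balanced condition in the sense of Larson and Zapletal \cite{LZ}. A form of balance with both sides inside one extension is used in \cite{Fat}.

\begin{lemma}\label{nowo}
$W$ has no well-ordering of $\RR$.
\end{lemma}

\begin{proof}
Otherwise some $\Phi_b(\gamma,x)$ is a function from an ordinal onto $\RR$. By Corollary \ref{burstin}, fix $\xi<\w_1$ and $p\in h$ such that $x\in M_\xi$ and $p$ is a Burstin basis of $M_\xi$. Choose $\delta$ with $\Phi_b(\gamma,x)(\delta)=s_\xi$, and a condition $q\supseteq p$ in $h$ which forces this. Then $L[g]\models\psi(p,q,x,s_\xi)$, where $\psi(p,q,x,y)$ is the formula
\[
p\subseteq q\in\PP_B\quad\text{and}\quad q\Vdash_{\PP_B}\Phi_{\dot b}(\check\gamma,\check x)(\check\delta)=\check y.
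\]
Here $\dot b$ is the canonical name for the union of the generic filter. Both $\PP_B$ and $\dot b$ are definable in $L[g]$ without parameters, so $\gamma$ and $\delta$ are the only further parameters of $\psi$.

Fix $\sa_\xi$-names $\dot p,\dot x$ for $p,x$, and an $\sa_\zeta$-name $\dot q$ for $q$, where $\xi<\zeta<\w_1$. Let $u\in g$ force $\psi(\dot p,\dot q,\dot x,\dot s_\xi)$, where $\dot s_\xi$ is the canonical name for $s_\xi$. Increasing $\zeta$, we may assume that $u\in\sa_\zeta$.

\begin{claim}
There is an involution $\pi\in L$ of $\w_1$ such that $\pi\res\xi$ is the identity, $\pi[\zeta]\cap\zeta=\xi$, and $u\circ\pi\in g$.
\end{claim}

\begin{proof}
Let $v\leq u$, say $v\in\sa_\theta$ with $\zeta\leq\theta<\w_1$. Let $\pi$ exchange $\xi+\alpha$ and $\theta+\alpha$ whenever $\xi+\alpha<\zeta$, and fix all other ordinals. On the coordinates below $\xi$, $v$ is at least as strong as $u\circ\pi$. On the remaining coordinates their supports are disjoint. So $v$ and $u\circ\pi$ are compatible, and the claim follows by density.
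\end{proof}

The filter $g'=\{v\circ\pi:v\in g\}$ is generic over $L$ and contains $u$. Moreover $L[g']=L[g]$ and $g'\res\xi=g\res\xi$. So $g'$ interprets $\dot p,\dot x,\dot s_\xi$ as $p,x,s_{\pi(\xi)}$, and it interprets $\dot q$ as some $q'\in L[g'\res\zeta]=M_{\pi[\zeta]}$. By the choice of $u$,
\[
L[g]\models\psi(p,q',x,s_{\pi(\xi)}).
\]
In particular, $q'$ is a condition containing $p$.

\begin{claim}\label{amalgam}
The set $q\cup q'$ is linearly independent.
\end{claim}

\begin{proof}
Since $q$ and $q'$ are independent, it suffices to show that any $y\in\Span(q)\cap\Span(q'\setminus q)$ is $0$. By Lemma \ref{product}(1),
\[
y\in\RR\cap M_\zeta\cap M_{\pi[\zeta]}=\RR\cap M_\xi=\Span(p).
\]
But $p$ and $q'\setminus q$ are disjoint subsets of the independent set $q'$, so $y=0$.
\end{proof}

The set $q\cup q'$ belongs to some $M_\eta$ with $\eta<\w_1$. By Lemma \ref{extend}, $q$ and $q'$ have a common extension in $\PP_B$. It forces $\Phi_{\dot b}(\check\gamma,\check x)(\check\delta)$ to equal both $s_\xi$ and $s_{\pi(\xi)}$. These reals are distinct, since $\pi(\xi)\neq\xi$, and we have a contradiction.
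\end{proof}

\begin{lemma}[Folklore]\label{dc}
$W\models\DC$.
\end{lemma}

\begin{proof}
In $W$, let $R\subseteq X\times X$ have domain $X$, and let $a_0\in X$. Argue in $L[g][h]$, where choice holds. Given $a_n$, let $\gamma_n$ be the least ordinal such that $a_n\mathrel{R}\Phi_b(\gamma_n,x)$ for some real $x$. Choose such a real $x_n$, and put $a_{n+1}=\Phi_b(\gamma_n,x_n)$. The sequence $\langle x_n:n<\w\rangle$ is coded by a real, so it belongs to $W$. Since $\gamma_n$ is also the least $\gamma$ with $a_n\mathrel{R}\Phi_b(\gamma,x_n)$, the recursion can be repeated in $W$ from this sequence. Hence $\langle a_n:n<\w\rangle\in W$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.4]{BCSWY}}]
Suppose that $g$ is $\sa_{\w_1}$-generic over $L$ and that $b$ is $\PP_B$-generic over $L[g]$. Then $W=L(\RR,b)^{L[g,b]}$ satisfies $\ZF+\DC$. It has a Luzin set, a Sierpi\'nski set, a Vitali set and a Burstin basis, and it has no well-ordering of $\RR$.
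\end{theorem}

\begin{proof}
By Remark \ref{same}, this is the model $W$ considered above. It satisfies $\ZF+\DC$ by Lemma \ref{dc}, and it has no well-ordering of $\RR$ by Lemma \ref{nowo}. Its reals are those of $L[g]$, so Corollary \ref{luzin} provides a Luzin set and a Sierpi\'nski set. By Corollary \ref{burstin}, $b$ is a Burstin basis in $W$. Finally, let $y\in b$ have a nonzero coefficient in the expansion of $1$. Then $\RR=\QQ\oplus\Span(b\setminus\{y\})$, so $\Span(b\setminus\{y\})$ is a Vitali set in $W$.
\end{proof}

\section{Further remarks: the scope of the coding lemma}

The proof of Lemma \ref{coding} uses neither $\CH$ nor any property of $g$ other than Lemma \ref{fusion}(2). The particular width $w$ plays no role either. So the proof applies to any transitive models $M\subseteq N$ of $\ZFC$ such that $N$ has the Sacks property over $M$. If $N$ has a real outside $M$, it shows that in $N$ no perfect set is covered by countably many translates of $\RR\cap M$. The results of \cite{GS} and \cite[Theorem 2.11]{BCSWY} also apply to pairs of models without the Sacks property. We have not reproved them in that generality, which the main theorem does not require.

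\end{document}
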